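\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\A}{\mathcal A}
\newcommand{\LM}{\mathcal LM}
\newcommand{\OO}{\mathcal O}
\newcommand{\OM}{\widetilde{\mathcal O}_M}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathsf i}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cur}[1]{\langle #1\rangle}

\begin{document}

\title[String topology via currents on the fundamental groupoid]{Chain level string topology via currents on the fundamental groupoid}
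\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P50, 58A25, 18M60}

\begin{abstract}
Irie proved that the string topology Batalin--Vilkovisky algebra of a closed oriented manifold $M$ comes from a cyclic dg operad with a multiplication, compatibly with iterated integrals and with constant loops. We give a short proof of this theorem. Our operad consists of ordinary currents on covering spaces of the powers of $M$, which are built from the fundamental groupoid as in work of Wang. One explicit map compares it with the free loop space.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed oriented $C^\infty$-manifold of dimension $d$, with de Rham algebra $\A_M$ and free loop space $\LM=C^\infty(S^1,M)$. Three facts about homology form the background of this paper.
\begin{enumerate}
\item[(a):] The Hochschild cohomology $H^*(\A_M,\A_M)$ is a Gerstenhaber algebra.
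\item[(b):] The shifted homology $\HH_*(\LM)=H_{*+d}(\LM;\R)$ is a Batalin--Vilkovisky (BV) algebra.
\item[(c):] Iterated integrals define a map $\HH_*(\LM)\to H^*(\A_M,\A_M)$.
\end{enumerate}
They go back to Gerstenhaber \cite{Ge}, Chas--Sullivan \cite{CS} and K.-T.~Chen \cite{Ch}, respectively. The structure in (a) comes from the endomorphism operad of $\A_M$. Ward \cite{Ward} showed that a \emph{cyclic} dg operad with a multiplication and a unit yields, in the same way, an algebra over a chain model of the framed little disks operad. Irie \cite[Theorem 3.1]{Ir} proved that (b) arises from such an operad, and that (c) is induced by a morphism of operads. Our purpose is to give a short and self-contained proof of Irie's theorem, for arbitrary $M$.

Following Wang \cite{Wa}, we remember a loop with $k+1$ marked points only through the homotopy classes of its $k+1$ arcs. These data form a covering space $N_k$ of $M^{k+1}$. The proof rests on three observations.
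\begin{itemize}
\item The fiber product of two of Irie's chains on the spaces $N_k$ depends only on the currents which they define. So the operad can be made of currents, and de Rham's theorem computes its homology.
\item All the fibers which occur can be taken to have even dimension. The operad then involves no orientation signs.
\item The iterated integral with values in currents on the $N_k$ is a quasi-isomorphism, and it turns concatenation and rotation of families of loops into the algebraic operations \emph{exactly}. This one map therefore gives all the required comparisons.
\end{itemize}

Section 2 fixes conventions. Section 3 contains the statement of the theorem and a comparison with earlier work. The proof occupies Sections 4--6.

\section{Preliminaries}

Coefficients are real and differentials have degree $-1$. We write $\A^p(X)$ and $\A^p_c(X)$ for the $p$-forms and the compactly supported $p$-forms on $X$. In $\A_M$, a $p$-form has degree $-p$.

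\subsection{Cosimplicial chain complexes}

Let $C=(C(k))_{k\ge0}$ be a cosimplicial chain complex, with cofaces $\delta_i$ and codegeneracies $\sigma_i$. Its total complex is
\[
\widetilde C_n=\prod_{k\ge0}C(k)_{n+k},\qquad
(\tilde\partial x)_k=\partial x_k+(-1)^{|x|}\sum_{i=0}^k(-1)^i\delta_ix_{k-1}.
\]
Let $C^\nm(k)\subset C(k)$ be the common kernel of the codegeneracies. By the Dold--Kan decomposition \cite[Sections 8.3--8.4]{We}, it is a natural direct summand, and the resulting subcomplex $\widetilde C^\nm\subset\widetilde C$ has a contractible complement.

For the product total complex of any double complex $(C(k))_{k\ge 0}$ we have
\begin{equation}\label{tot}
H_{n+k}(C(k))=0\ \text{ for all }k\quad\Longrightarrow\quad H_n(\widetilde C)=0.
\end{equation}
Indeed, the first nonzero component of a cycle can be removed by subtracting a boundary, and this process converges in the product. Applying \eqref{tot} to mapping cones, we see that a levelwise quasi-isomorphism induces a quasi-isomorphism of total complexes.

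\subsection{Cyclic operads with multiplication}

Let $\OO=(\OO(k))_{k\ge0}$ be a nonsymmetric dg operad with identity $1$. A \emph{multiplication} and a \emph{unit} are cycles $\mu\in\OO(2)_0$ and $\varepsilon\in\OO(0)_0$ with $\mu\circ_1\mu=\mu\circ_2\mu$ and $\mu\circ_1\varepsilon=\mu\circ_2\varepsilon=1$. They make $\OO$ cosimplicial. For $x\in\OO(k)$ one puts
\[
\delta_0x=\mu\circ_2x,\quad \delta_ix=x\circ_i\mu\ \ (1\le i\le k),\quad \delta_{k+1}x=\mu\circ_1x,\quad \sigma_ix=x\circ_{i+1}\varepsilon .
\]
For example, the total complex of $\End(\A_M)=(\Hom(\A_M^{\otimes k},\A_M))_{k}$ is the Hochschild complex. The total complex of $\OO$ carries the operations
\begin{align}
(x\bullet y)_k&=\sum_{l+m=k}(-1)^{l|y|}(\mu\circ_1x_l)\circ_{l+1}y_m,\label{prod}\\
(x*y)_k&=\sum_{l+m=k+1}\ \sum_{i=1}^l(-1)^{(i-1)(m-1)+(l-1)(|y|+m)}x_l\circ_iy_m,\label{prelie}
\end{align}
and $\{x,y\}=x*y-(-1)^{(|x|-1)(|y|-1)}y*x$.

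A \emph{cyclic structure} consists of chain maps $\tau$ on each $\OO(k)$ such that $\tau^{k+1}=\id$, $\tau1=1$ and, for $x\in\OO(k)$ and $y\in\OO(l)$,
\begin{equation}\label{cyc}
\tau(x\circ_iy)=\begin{cases}\tau x\circ_{i-1}y&(i\ge2),\\ (-1)^{|x||y|}\tau y\circ_l\tau x&(i=1,\ l\ge1),\\ \tau^2x\circ_ky&(i=1,\ l=0).\end{cases}
\end{equation}
If also $\tau\mu=\mu$, then $\widetilde\OO^\nm$ carries the operator
\begin{equation}\label{Delta}
(\Delta x)_k=\sum_{i=1}^{k+1}(-1)^{|x|+k(i-1)+1}\sigma_{k+1-i}\,\tau^ix_{k+1}.
\end{equation}
These signs are the ones used in \cite{Ir}.

\begin{thm}[{Ward \cite[Theorem B]{Ward}}]\label{ward}
There is a chain model $f\mathcal P$ of the framed little disks operad with the following property. If $\OO$ is a cyclic dg operad with a unit and a multiplication satisfying $\tau\mu=\mu$, then $\widetilde\OO^\nm$ is a dg $f\mathcal P$-algebra, and the induced BV structure on its homology is given by $\bullet$ and $\Delta$.
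\end{thm}

As in \cite{Ir}, this result serves only to draw the conclusion in Theorem \ref{main}(i).

\subsection{Chains and currents}

Let $S(X)$ be the normalized singular chain complex, with the shuffle cross product. Put $\bS_n(X)=S_{n+d}(X)$ and $\HH_n(X)=H_{n+d}(X)$. The degree $|a|$ of a class always means its shifted degree.

For a manifold $X$, let $D_n(X)$ be the space of compactly supported currents on $\A^{n+d}(X)$, with $\partial T=(-1)^{n+1}T\circ\dd$. Put
\[
\kappa(n)=(-1)^{n(n-1)/2},\qquad\text{so that}\quad \kappa(m+n)=(-1)^{mn}\kappa(m)\kappa(n).
\]
We orient singular simplices so that $\int_{\partial c}\alpha=\int_c\dd\alpha$, and we regard a smooth chain $c\in\bS^\sm_n(X)$ as the current $\kappa(n)\int_c$. If $X$ is oriented, then $\omega\in\A^*_c(X)$ defines the current
\[
\cur\omega(\alpha)=\int_X\omega\wedge\alpha,\qquad\text{with}\quad\partial\cur\omega=(-1)^{\dim X-d}\cur{\dd\omega}.
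\]
By de Rham's theorems (\cite[Chapter IV]{dR}, \cite[Theorem 18.7]{Lee}), the maps
\begin{equation}\label{derham}
\bS(X)\longleftarrow\bS^\sm(X)\longrightarrow D(X)\longleftarrow\cur{\A^*_c(X)}
\end{equation}
are quasi-isomorphisms. We identify the homology of all four complexes with $\HH_*(X)$. For $X=M$ this gives Poincar\'e duality $\mathrm{PD}\colon H^{-*}_{\mathrm{dR}}(M)\cong\HH_*(M)$.

\subsection{BV structure in string topology}

Let $S^1=\R/\mathbb Z$. The inclusion of $\LM$ into the space of continuous loops is a weak equivalence, and we identify their homology groups.

Orient the normal bundle of the diagonal so that normal directions followed by tangent directions give the orientation of $M\times M$. Pull its Thom class back to $\LM\times\LM$ by evaluation at $0$. Cap product with this class defines the Gysin map
\[
j_!\colon H_*(\LM\times\LM)\to H_{*-d}(\LM\times_M\LM).
\]
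Our convention for cap products is $\int_{u\cap c}\alpha=\int_cu\wedge\alpha$. Let $\mathrm{cat}$ denote concatenation, let $r(\theta,\gamma)=\gamma(\,\cdot-\theta)$, and orient $S^1$ by $\dd\theta$. The BV structure of \cite{CS} is
\[
a\bullet b=(-1)^{d|a|}\,\mathrm{cat}_*\,j_!(a\times b),\qquad \Delta a=r_*([S^1]\times a).
\]
For the sign in the product, see \cite{Ta}.

\subsection{Iterated integrals}

The simplices $\Delta^k=\{0\le t_1\le\dots\le t_k\le1\}$ form a cosimplicial space, with barycentric coordinates $(t_1,t_2-t_1,\dots,1-t_k)$. Let $u_k\in S_k(\Delta^k)$ be the identity simplex. Then $\partial u_k=\sum_i(-1)^i\delta_iu_{k-1}$, and $u_k$ has the orientation $(-1)^k\dd t_1\cdots\dd t_k$. The symbol $\Delta^k$ itself will carry the orientation $\dd t_1\cdots \dd t_k$.

Let $\ii_j$ be contraction with $\partial/\partial t_j$. For a form $\alpha$ on $U\times\Delta^k$ put
\[
\Int_k\alpha=\int_{\Delta^k}(\ii_1\cdots\ii_k\alpha)|_{U\times\{t\}}\,\dd t_1\cdots\dd t_k\ \in\A^*(U).
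\]
Fubini's theorem and Stokes' theorem give, for every smooth chain $c$ in $U$,
\begin{equation}\label{stokes}
\int_c\Int_k\alpha=\kappa(k)\int_{\Delta^k\times c}\alpha,\qquad
\dd\,\Int_k=(-1)^k\Int_k\,\dd-\sum_{i=0}^k(-1)^i\Int_{k-1}\delta_i^*.
\end{equation}

Let $\A_M^\vee[d]_n=\Hom(\A^{n+d}(M),\R)$, with the differential used for currents and the graded symmetric bimodule structure $(\phi\cdot\eta)(\alpha)=\phi(\eta\wedge\alpha)$. The map $\omega\mapsto\cur\omega$ is a quasi-isomorphism of bimodules $\A_M\to\A_M^\vee[d]$. For a smooth simplex $c\in\bS_n(\LM)$, define $c_j(u,t)=c(u)(t_j)$, where $t_0=0$, and put
\[
\Ch(c)_k(\eta_1\otimes\dots\otimes\eta_k)(\eta_0)=\kappa(n)\int_c\Int_k(c_1^*\eta_1\wedge\dots\wedge c_k^*\eta_k\wedge c_0^*\eta_0).
\]
Applied to smooth cycles, this defines the map in (c):
\begin{equation}\label{chen}
\Ch\colon\HH_*(\LM)\to H^*(\A_M,\A_M^\vee[d])\cong H^*(\A_M,\A_M).
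\end{equation}
Section 6 will show in passing that it is well defined.

\begin{rem}
We normalize $\Ch$ so that $[M]\mapsto1$. The formula in \cite[Section 2.4]{Ir} differs by the constant $(-1)^{d(d+1)/2}$. To obtain that normalization, multiply the Thom class, $\mathrm{PD}$ and the isomorphism $\Phi$ below by this constant. Similarly, reversing the circle changes $\Delta$ to $-\Delta$, which is compensated by multiplying $\Ch$, $\mathrm{PD}$ and $\Phi$ by $(-1)^n$ in degree $n$.
\end{rem}

\section{Results and discussion}

\subsection{The theorem}

Let $i_M\colon M\to\LM$ be the inclusion of the constant loops.

\begin{thm}[Irie]\label{main}
Let $M$ be a closed oriented $C^\infty$-manifold.
\begin{enumerate}
\item[(i):] There is a nonsymmetric cyclic dg operad $\OO_M$ with a unit $\varepsilon$ and a multiplication $\mu=\tau\mu$, for which \textup{(ii)--(iv)} hold. By Theorem \ref{ward}, $\OM^\nm$ is a dg $f\mathcal P$-algebra and $H_*(\OM^\nm)\cong H_*(\OM)$ is a BV algebra.
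\item[(ii):] There is an isomorphism of BV algebras $\Phi\colon H_*(\OM)\to\HH_*(\LM)$.
\item[(iii):] There is a morphism of nonsymmetric dg operads $J\colon\OO_M\to\End(\A_M)$ which preserves multiplications and induces $\Ch\circ\Phi$ on the homology of the total complexes.
\item[(iv):] There is an injective chain map $\iota_M\colon\A_M\to\OM$ such that
\[
\iota_M(\omega)\bullet\iota_M(\omega')=\iota_M(\omega\wedge\omega'),\qquad\{\iota_M(\omega),\iota_M(\omega')\}=0
\]
for all $\omega,\omega'\in\A_M$, and $\Phi\circ H_*(\iota_M)=(i_M)_*\circ\mathrm{PD}$.
\end{enumerate}
\end{thm}

This is all of \cite[Theorem 3.1]{Ir}. Irie's operad also has a length filtration, the subject of the separate result \cite[Proposition 3.3]{Ir}. We do not treat that filtration.

\subsection{Previous work}

Irie's operad consists of de Rham chains on spaces of Moore loops. These chains, inspired by Fukaya \cite{Fu}, are formal sums of triples $(U,\varphi,\omega)$ modulo a relation. Irie develops their homology theory on a class of differentiable spaces, and computes it for manifolds and then, by finite-dimensional approximation, for $\LM$. He passes through three further comparisons between spaces of marked loops, and uses the approximations again to identify the product. We borrow from him the triples, their fiber product, the formula for $J$, and the use of a family of perturbations of $M$. None of the homology theory, the approximations or the comparisons is needed here.

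The closest simplification is due to Wang \cite[Chapter 2]{Wa}; see also its use in \cite{Li}. Wang introduced the model by tuples in the fundamental groupoid and combined it with de Rham chains. Theorem \ref{conv} below is in substance his. We include a short proof, by a lowest-degree comparison argument of the kind used for Adams' cobar theorem \cite{Ad}. An earlier use of the universal cover in a chain model for string topology is in X.~Chen \cite{XC}. What we add to Wang's model is the replacement of de Rham chains by currents, the parity convention, and a direct comparison with the Chas--Sullivan operations which passes through no second chain model.

Fiber products of distributions transversal to a submersion are familiar from Lie groupoids \cite{LMV}, and the averaging in Section 4.4 is de Rham's regularization \cite{dR}. The two decompositions of simplices in Sections 6.4 and 6.5 are classical in the theory of iterated integrals \cite{Ch,GJP}. A different route to a chain level framed little disks structure, through Calabi--Yau categories, is taken in \cite{BR}.

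\subsection{Plan of the proof}

In Section 4 we define $\OO_M(k)\subset D(N_k)$ and show that the inclusion is a quasi-isomorphism. In Section 5 we show that the spaces $N_k$ together compute $\HH_*(\LM)$. These two results define $\Phi$. In Section 6 we evaluate $\Phi^{-1}$ on smooth families of loops and read off the remaining assertions.

\section{Currents on the fundamental groupoid}

\subsection{Marked loops up to homotopy}

Let $\Pi$ be the space of paths in $M$ modulo homotopy with fixed endpoints. It is a covering space of $M\times M$. We write $\gamma\gamma'$ for $\gamma$ followed by $\gamma'$. Put
\[
N_k=\{(\gamma_0,\dots,\gamma_k)\in\Pi^{k+1}\mid\gamma_j\text{ ends where }\gamma_{j+1}\text{ starts, for }j\in\mathbb Z/(k+1)\},
\]
and let $e_j\colon N_k\to M$ be the starting point of $\gamma_j$. Then $(e_0,\dots,e_k)\colon N_k\to M^{k+1}$ is a covering map, so $N_k$ is an oriented manifold.

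Let $i_k\colon M\to N_k$ be given by constant paths, and let $R(\gamma_0,\dots,\gamma_k)=(\gamma_1,\dots,\gamma_k,\gamma_0)$. For $1\le i\le k$, and for $\gamma\in N_k$, $\gamma'\in N_l$ with $e_i(\gamma)=e_0(\gamma')$, put
\[
\gl_i(\gamma,\gamma')=(\gamma_0,\dots,\gamma_{i-1}\gamma'_0,\gamma'_1,\dots,\gamma'_{l-1},\gamma'_l\gamma_i,\dots,\gamma_k)\in N_{k+l-1}.
\]
If $l=0$, the middle part is the single entry $\gamma_{i-1}\gamma_0'\gamma_i$. These maps are continuous lifts of smooth maps, hence smooth. Since composition in $\Pi$ is associative and unital, the $\gl_i$ satisfy the associativity and identity axioms of an operad, with identity $i_1$. Moreover, $R\,\gl_i(\gamma,\gamma')$ equals
\[
\gl_{i-1}(R\gamma,\gamma'),\qquad\gl_l(R\gamma',R\gamma),\qquad\gl_k(R^2\gamma,\gamma')
\]
in the three cases of \eqref{cyc}, respectively.

The $N_k$ form a cosimplicial manifold: $\delta_i$ inserts a constant path as the $i$-th entry, and $\sigma_i$ composes $\gamma_i$ with $\gamma_{i+1}$. So the complexes $D(k)=D(N_k)$ form a cosimplicial chain complex $D$. We put $\tau=R_*$.

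\subsection{The operad}

We shall use submersions $\pi$ of oriented manifolds whose fibers have \emph{even} dimension. The order of base and fiber then does not affect orientations. Integration along the fibers $\pi_!$ commutes, without signs, with $\dd$, with base change, and with multiplication on either side by forms from the base.

Let $U\to M$ and $V\to M$ be two such submersions, with vertical bundles $F_U$ and $F_V$. We orient $U\times_MV$ by $TM\oplus F_U\oplus F_V$, or equivalently by $TU\oplus F_V$, or by $TV\oplus F_U$. The commutativity and associativity diffeomorphisms of such fiber products preserve orientations.

\begin{defn}
A \emph{triple} $(U,\varphi,\omega)$ on $N_k$ consists of an oriented manifold $U$ with $\dim U\equiv d\pmod2$, a smooth map $\varphi\colon U\to N_k$ such that every $\varphi_j=e_j\varphi$ is a submersion, and a homogeneous form $\omega\in\A^*_c(U)$. It defines the current
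\[
[U,\varphi,\omega](\alpha)=\int_U\omega\wedge\varphi^*\alpha .
\]
Let $\OO_M(k)\subset D(k)$ be the linear span of these currents.
\end{defn}

The degree of $[U,\varphi,\omega]$ has the parity of $\omega$, and $\partial[U,\varphi,\omega]=[U,\varphi,\dd\omega]$. Thus $\OO_M(k)$ is a subcomplex, and it is preserved by $\tau$. For $x=[U,\varphi,\omega]\in\OO_M(k)$ and $y=[V,\psi,\omega']\in\OO_M(l)$, form $U\times_MV$ using $\varphi_i$ and $\psi_0$, and put
\begin{equation}\label{comp}
x\circ_iy=[\,U\times_MV,\ \gl_i\circ(\varphi\times\psi),\ \omega\wedge\omega'\,].
\end{equation}
We omit pullbacks by projections from the notation. Finally, put
\[
\varepsilon=[M,i_0,1],\qquad 1=[M,i_1,1],\qquad\mu=[M,i_2,1].
\]

\begin{prop}\label{operad}
These data make $\OO_M$ a cyclic dg operad with a unit and a multiplication $\mu=\tau\mu$. Its cosimplicial structure is the restriction of that of $D$.
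\end{prop}

\begin{proof}
The right side of \eqref{comp} comes from a triple, because each of its evaluation maps is a projection to $U$ or $V$ followed by some $\varphi_j$ or $\psi_j$.

To see that \eqref{comp} is well defined, consider the submersion $\pi\colon N_k\times_MV\to N_k$. By base change,
\[
(x\circ_iy)(\alpha)=x\bigl(\pi_!(\omega'\wedge(\id\times\psi)^*\gl_i^*\alpha)\bigr).
\]
So for a fixed triple $(V,\psi,\omega')$, formula \eqref{comp} depends linearly on the current $x$ alone. The submersion $U\times_MN_l\to N_l$ shows the same for $y$. Hence $\circ_i$ is a well-defined bilinear map.

The Leibniz rule is that of $\omega\wedge\omega'$. In each associativity axiom and in each case of \eqref{cyc}, the two sides are given by the same oriented fiber product, the same map, and the same forms, possibly multiplied in a different order. Reordering the forms produces exactly the required Koszul sign.

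Since $U\times_MM=U=M\times_MU$, composition with $1$ is the identity, and composition with $\mu$ or $\varepsilon$ is push-forward by the corresponding coface or codegeneracy of $N_\bullet$. The identities for $\mu$ and $\varepsilon$ follow, and $Ri_k=i_k$ gives $\tau1=1$ and $\tau\mu=\mu$.
\end{proof}

\subsection{Integration over simplices}

The next lemma lets us avoid manifolds with corners.

\begin{lem}\label{simplex}
For each $m\ge 0$ there are a smooth map $q_m$ from $E_m=\R^{2m}$ to $\Delta^m$ and a form $\lambda_m\in\A^m_c(E_m)$ such that
\begin{equation}\label{lambda}
\pi_!\bigl(\lambda_m\wedge(\id\times q_m)^*\alpha\bigr)=\Int_m\alpha
\end{equation}
for every manifold $U$ and every form $\alpha$ on $U\times\Delta^m$, where $\pi\colon U\times E_m\to U$ is the projection.

Consequently, let $U$ be oriented, let $\omega\in\A^*_c(U)$, and let $\varphi\colon U\times\Delta^m\to N_k$ be a smooth map such that $e_j\varphi(\,\cdot\,,t)$ is a submersion for all $j$ and $t$. Then $\cur\omega\circ\Int_m\circ\varphi^*$ belongs to $\OO_M(k)$.
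\end{lem}

\begin{proof}
Take a smooth function $\rho$ with $\rho=0$ on $(-\infty,0]$, $\rho=1$ on $[1,\infty)$ and $\rho'>0$ on $(0,1)$. For $(v,w)\in\R^m\times\R^m$ define $q_m(v,w)=t$ by $t_j=\rho(v_j)\rho(v_{j+1})\cdots\rho(v_m)$. As a map of $v$, this takes $(0,1)^m$ diffeomorphically to the interior of $\Delta^m$, and it has rank less than $m$ elsewhere. Put $\lambda_m=\pm b_1(v)b_2(w)\,\dd w_1\cdots\dd w_m$, where $b_1,b_2$ have compact support, $b_1=1$ on $[0,1]^m$ and $\int b_2=1$. With the appropriate sign, \eqref{lambda} is the change of variables formula.

If $\dim U\equiv d\pmod 2$, the current in question is therefore
\begin{equation}\label{triple}
[\,U\times E_m,\ \varphi\circ(\id\times q_m),\ \omega\wedge\lambda_m\,].
\end{equation}
Otherwise, first replace $U$ by $U\times\R$ and multiply $\omega$ by a compactly supported $1$-form on $\R$ of integral $1$. This changes the current at most by a sign.
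\end{proof}

\subsection{Homology of the operad}

Embed $M$ in a Euclidean space of even dimension, and let $p$ be the projection of a tubular neighborhood onto $M$. For $z$ in a small open ball $B$ about $0$, put
\begin{equation}\label{F}
F_z\colon M\to M,\qquad F_z(a)=p(a+z).
\end{equation}
Then $F_0=\id$, each $F_z$ is a local diffeomorphism, and $z\mapsto F_z(a)$ is a submersion $B\to M$ for each $a$.

\begin{prop}\label{smooth}
The inclusion $\OO_M(k)\to D(k)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{simplex} with $m=0$, we have $\cur{\A^*_c(N_k)}\subset\OO_M(k)\subset D(k)$, and the composite inclusion is a quasi-isomorphism by \eqref{derham}. So it suffices to show that every cycle of $\OO_M(k)$ is homologous in $\OO_M(k)$ to a smooth form.

The family $F_{z_0}\times\dots\times F_{z_k}$, with $z\in B^{k+1}$, lifts to a family $G_z\colon N_k\to N_k$ with $G_0=\id$. Choose a compactly supported top form $\nu$ on $B^{k+1}$ of integral $1$. Define $\Gamma_z\colon N_k\times\Delta^1\to N_k$ by $\Gamma_z(\gamma,t)=G_{tz}(\gamma)$, and put
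\[
\mathrm{Av}\,\alpha=\int G_z^*\alpha\ \nu(z),\qquad h\alpha=\int\Int_1(\Gamma_z^*\alpha)\ \nu(z).
\]
By \eqref{stokes}, $\mathrm{Av}-\id=\dd h+h\dd$.

Let $x=[U,\varphi,\omega]$. The current $x\circ\mathrm{Av}$ is the push-forward of $\cur{\omega\wedge\nu}$ by the submersion $(u,z)\mapsto G_z\varphi(u)$, so it is a smooth form. The current $x\circ h$ lies in $\OO_M(k)$ by Lemma \ref{simplex}, applied to $\omega\wedge\nu$ and the map $(u,z,t)\mapsto G_{tz}\varphi(u)$. By linearity, both statements hold for every $x\in\OO_M(k)$. If $x$ is a cycle, then $x\circ\mathrm{Av}-x=x\circ h\dd=\pm\partial(x\circ h)$.
\end{proof}

\section{The homology of the free loop space}

Cutting a loop at the times $0,t_1,\dots,t_k$ defines a cosimplicial map
\[
\ev_k\colon\LM\times\Delta^k\to N_k .
\]
The formula for $\partial u_k$ shows that
\[
I(c)_k=(-1)^{k(d+1)}(\ev_k)_*(c\times u_k)
\]
is a chain map from $\bS(\LM)$ to the total complex of $\bS(N_\bullet)$. It takes values in the normalized subcomplex, since the simplices $\sigma_iu_k$ are degenerate.

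\begin{thm}\label{conv}
The map $I$ is a quasi-isomorphism.
\end{thm}

Multiplying the $k$-th component by $(-1)^{kd}$ removes the shift by $d$. We therefore use unshifted chains in the rest of this section.

\subsection{Homology theories over $\Pi$}

Let $K$ be a functor from spaces over $\Pi$ to chain complexes, with $K(\emptyset)=0$. We call it a \emph{homology theory} if it has the following three properties.
\begin{itemize}
\item It takes weak homotopy equivalences to quasi-isomorphisms.
\item If two open sets $Y_1,Y_2$ cover $Y$, then the total complex of
\[
K(Y_1\cap Y_2)\to K(Y_1)\oplus K(Y_2)\to K(Y)
\]
is acyclic.
\item $H_*K(Y)$ is the direct limit of $H_*K(Y')$ over compact subsets $Y'\subset Y$.
\end{itemize}
If $E\to\Pi$ is a fibration and $E_Y$ is its pullback to $Y$, then $Y\mapsto S(E_Y)$ is a homology theory. Natural direct summands, mapping cones and extensions of homology theories are homology theories.

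\begin{lem}\label{cells}
Let $K$ be a homology theory such that $H_qK(y)=0$ for all $q<m$ and all points $y\in\Pi$.
\begin{enumerate}
\item[(a):] $H_qK(Y)=0$ for all $q<m$ and all $Y$.
\item[(b):] If $Y$ is simply connected and $y\in Y$, then $H_mK(y)\cong H_mK(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $Y$ is a CW complex, which in case (b) has $y$ as its only $0$-cell and has no $1$-cells. By the third property we may assume that it is finite. If $Y''$ is obtained from $Y'$ by attaching a $p$-cell with center $y'$, then the first two properties show, as for ordinary homology, that the cone of $K(Y')\to K(Y'')$ has homology $H_{*-p}K(y')$. This vanishes in degrees below $m+p$. So attaching a cell preserves the vanishing in (a), and attaching a cell with $p\ge2$ does not change $H_m$.
\end{proof}

\subsection{Proof of Theorem \ref{conv}}

Let $P$ be the space of continuous paths $[0,1]\to M$, and let $Q_k$ be the space of composable tuples $(\gamma_0,\dots,\gamma_k)$ in $\Pi$. The natural map $P\to\Pi$ is a fibration. Composition $Q_k\to\Pi$ is a fiber bundle. Indeed, the partial products
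\[
\gamma_0,\quad\gamma_0\gamma_1,\quad\dots,\quad\gamma_0\cdots\gamma_{k-1}
\]
identify its fiber over $y$ with $X^k$, where $X\subset\Pi$ consists of the classes with the same starting point as $y$. The space $X$ is the universal cover of a component of $M$.

The spaces $Q_k$ are cosimplicial over $\Pi$, by the formulas used for $N_k$. For a space $Y$ over $\Pi$, put $C_Y(k)=S((Q_k)_Y)$. Cutting paths defines, as above,
\[
I_Y\colon S(P_Y)\to\widetilde C^\nm_Y.
\]
Let $K(Y)$ be its mapping cone. We show that $K(Y)$ is acyclic for every $Y$. The theorem is the case $Y=N_0$.

\textbf{Step 1: $K$ is a homology theory with no homology in negative degrees.}
The functor $Y\mapsto C^\nm_Y(k)$ is a homology theory, being a natural summand of one. When $Y$ is a point, the codegeneracies are the $k$ projections $X^k\to X^{k-1}$. By the K\"unneth formula, $C_Y^\nm(k)$ then has homology $\bar H_*(X)^{\otimes k}$, where $\bar H_*$ is reduced homology. As $X$ is simply connected, this vanishes in degrees below $2k$. By Lemma \ref{cells}(a), $H_q(C^\nm_Y(k))=0$ for $q<2k$ and every $Y$.

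By \eqref{tot}, the subcomplex of $\widetilde C^\nm_Y$ formed by the factors with $k>n$ has no homology in degrees $\le n$. The quotient by this subcomplex is a finite extension of homology theories. Since $n$ is arbitrary, $Y\mapsto\widetilde C_Y^\nm$ is a homology theory. The case $n=-1$ shows that it has no homology in negative degrees. Both statements pass to the cone $K$.

\textbf{Step 2: $K(X)$ is acyclic for each $X$ as above.}
The space $P_X$ consists of the paths with a given starting point, so it is contractible. All $k+1$ partial products identify $(Q_k)_X$ with $X^{k+1}$, and the constant path gives a coaugmentation $\mathrm{pt}\to X^{\bullet+1}$. Let $\sigma\colon X^{k+1}\to X^k$ omit the last coordinate. For the cofaces $\delta_i\colon X^k\to X^{k+1}$ we have $\sigma\delta_k=\id$ and $\sigma\delta_i=\delta_i\sigma$ for $i<k$. Thus $\sigma$, with suitable signs, contracts the augmented total complex. Hence $S(\mathrm{pt})\to\widetilde C_X$ is a quasi-isomorphism. This map is the restriction of $I_X$ to the constant path, so $I_X$ is a quasi-isomorphism.

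\textbf{Step 3: conclusion.}
Suppose that $H_mK(y)\ne0$ for some point $y\in\Pi$. By Step 1 we can choose $m$ and $y$ with $m$ minimal. Let $X$ be the space above which contains $y$. Lemma \ref{cells}(b) gives $H_mK(X)\ne0$, contradicting Step 2. So $K(y)$ is acyclic for every point $y$, and then every $K(Y)$ is acyclic by Lemma \ref{cells}(a).\qed

\section{Proof of Theorem \ref{main}}

\subsection{The isomorphism $\Phi$}

By \eqref{derham} and Proposition \ref{smooth}, the cosimplicial maps
\[
\bS(N_\bullet)\longleftarrow\bS^\sm(N_\bullet)\longrightarrow D\longleftarrow\OO_M
\]
are levelwise quasi-isomorphisms. Together with Theorem \ref{conv} they give an isomorphism
\[
\Psi\colon\HH_*(\LM)\to H_*(\widetilde D)=H_*(\OM).
\]
We put $\Phi=\Psi^{-1}$.

A \emph{family} is a map $f\colon U\to\LM$ from a manifold, whose adjoint $U\times S^1\to M$ is smooth. Put $f_k=\ev_k\circ(f\times\id)\colon U\times\Delta^k\to N_k$, and for $T\in D(U)$ define
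\[
I_f(T)_k=T\circ\Int_k\circ f_k^*\ \in D(k).
\]

\begin{lem}\label{family}
$I_f$ is a chain map $D(U)\to\widetilde D^\nm$. If $c$ is a smooth chain in $U$, then $I_f(c)$ is the current defined by $I(f_*c)$. Hence $\Psi(f_*[T])=[I_f(T)]$ for every cycle $T\in D(U)$.
\end{lem}

\begin{proof}
The second formula in \eqref{stokes} gives $I_f\partial=\tilde\partial I_f$. The values of $I_f$ are normalized because $\sigma_if_k$ does not depend on $t_{i+1}$. If $c\in\bS^\sm_n(U)$, then the value of $I(f_*c)_k$ on a form $\alpha$ is
\[
(-1)^{kd}\kappa(n+k)\int_{c\times\Delta^k}f_k^*\alpha=\kappa(n)\kappa(k)\int_{\Delta^k\times c}f_k^*\alpha=\kappa(n)\int_c\Int_kf_k^*\alpha .
\]
The last assertion follows, since every cycle $T$ is homologous to a smooth singular cycle.
\end{proof}

Call a family $f$ \emph{regular} if it satisfies three conditions: $U$ is oriented with $\dim U\equiv d\pmod 2$; the map $u\mapsto f(u)(t)$ is a submersion for each $t$; and all the loops $f(u)$ are constant on one fixed neighborhood of $0$. For a regular family and $\omega\in\A^*_c(U)$, formula \eqref{triple} gives
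\begin{equation}\label{reg}
I_f\cur\omega_k=[\,U\times E_k,\ f_k\circ(\id\times q_k),\ \omega\wedge\lambda_k\,],\qquad\text{so}\quad I_f\cur\omega\in\OM^\nm .
\end{equation}

\begin{lem}\label{rep}
Every class in $\HH_n(\LM)$ has the form $f_*[\cur\omega]$, where $f$ is a regular family and $\omega$ is closed.
\end{lem}

\begin{proof}
The class comes from a finite simplicial complex mapping to $\LM$. Embed the complex in a Euclidean space of dimension $\equiv d\pmod 2$, and let $U_0$ be an open neighborhood which retracts onto it. The resulting map $U_0\times S^1\to M$ is homotopic to a smooth one. After a reparametrization of $S^1$ homotopic to the identity, we obtain a family $f^0$ of loops which are constant near $0$. With $F_z$ as in \eqref{F}, the family $f(u,z)=F_z\circ f^0(u)$ on $U=U_0\times B$ is regular, and the class comes from $\HH_n(U)$. Now apply \eqref{derham} to $U$.
\end{proof}

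In particular, every class is represented by a smooth singular cycle.

\subsection{The morphism $J$}

For $x\in D(k)$ and $\eta=\eta_1\otimes\dots\otimes\eta_k$, put
\[
J'(x)(\eta)(\eta_0)=x(e_1^*\eta_1\wedge\dots\wedge e_k^*\eta_k\wedge e_0^*\eta_0).
\]
Cofaces repeat a marked point and codegeneracies omit one, so $J'$ is a cosimplicial chain map from $D$ to $(\Hom(\A_M^{\otimes k},\A_M^\vee[d]))_k$. If $x=[U,\varphi,\omega]$, then $J'(x)(\eta)=\cur{J(x)(\eta)}$, where
\[
J(x)(\eta)=(\varphi_0)_!(\omega\wedge\varphi_1^*\eta_1\wedge\dots\wedge\varphi_k^*\eta_k).
\]
Since $\cur{\,\cdot\,}$ is injective, this defines chain maps $J\colon\OO_M(k)\to\End(\A_M)(k)$. They send $1$ to the identity and $\mu$ to the wedge product.

Let $y=[V,\psi,\omega']\in\OO_M(l)$. In the formula for $J(x\circ_iy)$, move $\omega'$ past the pullbacks of $\eta_1,\dots,\eta_{i-1}$, and integrate first along $U\times_MV\to U$. By base change, the result is
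\[
(-1)^{|y|(|\eta_1|+\dots+|\eta_{i-1}|)}J(x)\bigl(\eta_1\otimes\dots\otimes J(y)(\eta_i\otimes\dots\otimes\eta_{i+l-1})\otimes\dots\otimes\eta_{k+l-1}\bigr).
\]
This is the value of $J(x)\circ_iJ(y)$, so $J$ is a morphism of operads.

Finally, Lemma \ref{family}, applied to one simplex at a time, gives $J'(I(c))=\Ch(c)$ for every smooth chain $c$ in $\LM$. Therefore \eqref{chen} is well defined and equals $H_*(J)\circ\Psi$. This proves (iii).

\subsection{The chain map $\iota_M$}

The family $i_M$ is regular. Put $\iota_M(\omega)=I_{i_M}\cur\omega$. By Lemma \ref{family}, this is a chain map and $H_*(\iota_M)=\Psi\circ(i_M)_*\circ\mathrm{PD}$.

The maps $(i_M)_k$ do not depend on $t$, so the only nonzero component of $\iota_M(\omega)$ is $[M,i_0,\omega]\in\OO_M(0)$. Now \eqref{prod} and \eqref{comp} give $\iota_M(\omega)\bullet\iota_M(\omega')=\iota_M(\omega\wedge\omega')$. The bracket vanishes because \eqref{prelie} involves only components $x_l$ with $l\ge1$. The map is injective because $J[M,i_0,\omega]=\omega$. This proves (iv).

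\subsection{The rotation operator}

Let $f$ be a regular family on $U$, let $\omega$ be closed, and let $T=\cur\omega$ have degree $n$. Define families on $S^1\times U$ by $f^\pm(\theta,u)=f(u)(\,\cdot\pm\theta)$. The class $[S^1]\times[T]$ is represented by the current
\[
T'(\beta)=(-1)^n\,T\Bigl(\int_{S^1}\ii_\theta\beta\ \dd\theta\Bigr),
\]
as one sees by taking a singular cycle in place of $T$ and using $\kappa(n+1)=(-1)^n\kappa(n)$. Thus $\Delta f_*[T]=f^-_*[T']$.

The map $\sigma_{k+1-i}R^i$ moves the base point to the $i$-th marked point and forgets the old base point. Hence $\sigma_{k+1-i}R^if_{k+1}(u,t)=f^+_k(\theta,u,s)$, where $(\theta,s)=\phi_i(t)$ is given by
\[
\theta=t_i,\qquad s=(t_{i+1}-t_i,\ \dots,\ t_{k+1}-t_i,\ 1+t_1-t_i,\ \dots,\ 1+t_{i-1}-t_i).
\]
The affine map $\phi_i$ has determinant $(-1)^{k(i-1)}$, the sign of a cyclic shift of $k+1$ letters by $i-1$ places. The simplices $\phi_i(\Delta^{k+1})$, $1\le i\le k+1$, cover $[0,1]\times\Delta^k$ with disjoint interiors. Indeed, a generic point $(\theta,s)$ determines $t$ and $i$: reduce $\theta,\theta+s_1,\dots,\theta+s_k$ modulo $1$ and put them in increasing order. So \eqref{Delta} gives
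\[
(\Delta I_f(T))_k(\alpha)=(-1)^{n+1}\,T\Bigl(\int_{S^1}\ii_\theta\,\Int_k(f_k^+)^*\alpha\ \dd\theta\Bigr).
\]
That is, $\Delta I_f(T)=-I_{f^+}(T')$. The substitution $\theta\mapsto-\theta$ shows that this equals $I_{f^-}(T')$. By Lemmas \ref{family} and \ref{rep}, $\Delta\Psi=\Psi\Delta$.

\subsection{The loop product}

Let $f$ and $g$ be regular families on $U$ and $V$, and let $\omega\in\A^*_c(U)$ and $\omega'\in\A^*_c(V)$ be closed. Form $W=U\times_MV$ using the base points of the loops. Let $h(u,v)$ be the loop which runs through $f(u)$ and then $g(v)$ at double speed. This is a regular family on $W$. We claim that
\begin{align}
I_f\cur\omega\bullet I_g\cur{\omega'}&=I_h\cur{\omega\wedge\omega'},\label{alg}\\
f_*[\cur\omega]\bullet g_*[\cur{\omega'}]&=h_*[\cur{\omega\wedge\omega'}].\label{top}
\end{align}
By Lemmas \ref{family} and \ref{rep}, these identities imply that $\Psi$ is multiplicative.

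\begin{proof}[Proof of \eqref{alg}]
Write $x=I_f\cur\omega$ and $y=I_g\cur{\omega'}$, and let $l+m=k$. By \eqref{comp} and \eqref{reg}, the current $(-1)^{l|y|}(\mu\circ_1x_l)\circ_{l+1}y_m$ comes from a triple on $W\times E_l\times E_m$ with the form
\[
(-1)^{l|y|}\,\omega\wedge\lambda_l\wedge\omega'\wedge\lambda_m=\omega\wedge\omega'\wedge\lambda_l\wedge\lambda_m .
\]
Its map to $N_k$ is $h_k\circ(\id\times\chi)\circ(\id\times q_l\times q_m)$, where
\[
\chi\colon\Delta^l\times\Delta^m\to\Delta^k,\qquad\chi(t,t')=\Bigl(\frac{t_1}2,\dots,\frac{t_l}2,\frac{1+t'_1}2,\dots,\frac{1+t'_m}2\Bigr).
\]
Apply \eqref{lambda} first to $E_m$ and then to $E_l$, and change variables by the orientation-preserving map $\chi$. We obtain the formula for $I_h\cur{\omega\wedge\omega'}_k$, with the integral over $\Delta^k$ restricted to the region $\{t_l\le\frac12\le t_{l+1}\}$, where $t_0=0$ and $t_{k+1}=1$. For $0\le l\le k$, these regions cover $\Delta^k$ with disjoint interiors. Summing over $l$ gives \eqref{alg}.
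\end{proof}

\begin{proof}[Proof of \eqref{top}]
Let $a=[\cur\omega]\in\HH_m(U)$ and $b=[\cur{\omega'}]\in\HH_n(V)$. The map $U\times V\to M\times M$ is a submersion with fibers of even dimension. So the Thom class of the diagonal pulls back to the Thom class of $W\subset U\times V$, with normal directions again coming first. By naturality of the cap product, the left side of \eqref{top} is $(-1)^{dm}h_*j_!(a\times b)$, where $j_!$ is now the Gysin map of $W$.

Let $\xi$ be a Thom form of $W$, supported in a tubular neighborhood. Let $\alpha$ be a closed form on $W$, pulled back to that neighborhood. The forms $\omega$ and $\omega'$ have the parities of $m$ and $n$, so
\begin{align*}
\int_{j_!(a\times b)}\alpha=\int_{a\times b}\xi\wedge\alpha
&=\kappa(m)\kappa(n)(-1)^{n(m+d)}\int_{U\times V}\omega\wedge\omega'\wedge\xi\wedge\alpha\\
&=\kappa(m+n)(-1)^{dm}\int_W\omega\wedge\omega'\wedge\alpha .
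\end{align*}
The sign in the first line comes from moving $\omega'$ past a form of degree $m+d$ on $U$. The second line is obtained by moving $\xi$ to the front. Homology classes are determined by their pairings with closed forms, so $(-1)^{dm}j_!(a\times b)=[\cur{\omega\wedge\omega'}]$.
\end{proof}

Thus $\Phi$ preserves $\bullet$ and $\Delta$, which proves (ii). Together with Proposition \ref{operad}, this completes the proof of Theorem \ref{main}.\qed

\end{document}
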